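\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\let\phi=\varphi

\begin{document}

\title{\bf Lifting of Poisson homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every Poisson manifold which is not symplectic has a Poisson
homeomorphism that lifts to no symplectic realization. We also show that a
Poisson homeomorphism between coisotropic submanifolds preserves a residual
set of characteristic leaves, though not always a nonempty open set of them.
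This settles two problems of Cardona and Gironella.
\end{abstract}

\section{Introduction}

A Poisson homeomorphism is a homeomorphism of a Poisson manifold which is a
$C^0$ limit of Poisson diffeomorphisms. For symplectic manifolds the notion
goes back to the theorem of Eliashberg and Gromov that a diffeomorphism which
is such a limit is itself symplectic. Later work showed that symplectic
homeomorphisms retain much of the smooth geometry. Opshtein \cite{Op} proved
that they preserve the characteristics of hypersurfaces, and Humili\`ere,
Leclercq and Seyfaddini \cite{HLS} extended this to all coisotropic
submanifolds. The Poisson version of the Eliashberg--Gromov theorem was
obtained by Joksimovi\'c \cite{Jo} in 2023.

In the smooth theory, a standard way to pass from symplectic to Poisson
geometry is to write a Poisson manifold as a quotient of a symplectic one.
Such symplectic realizations always exist, by the work of Karasev \cite{Ka}
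and Weinstein \cite{We83,We87}. If the manifold is integrable, every Poisson
diffeomorphism lifts to its source-simply connected symplectic groupoid, since
the induced automorphism of the cotangent Lie algebroid can be integrated
(see \cite{CFM}). M\u{a}rcu\c{t} asked whether Poisson homeomorphisms lift in
the same way \cite[Question 3]{Jo}.

Cardona and Gironella \cite{CG} have recently shown that they need not. They
found a Poisson homeomorphism with no lift to any realization whenever the
Poisson tensor is degenerate on a nonempty open set, and they gave further
examples on $b$-Poisson manifolds. The general case of a tensor which is
nondegenerate on a dense set was left open. They expected examples to exist,
at least in dimension four or more, but to depend on the singularities at
hand.

We prove here that non-liftable Poisson homeomorphisms exist on every Poisson
manifold which is not symplectic, surfaces included. One construction serves
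for all singularities. Near any degenerate point in the support of the tensor
it produces a Hamiltonian homeomorphism, smooth except at that point, which
does not lift even locally. Moreover, a generic $C^0$ limit of Hamiltonian
diffeomorphisms fails to lift at all such points at once.

The reason is as follows. Let $g$ be a function whose differential at $p$ is a
nonzero element of the kernel of the Poisson tensor. Near $p$ the Hamiltonian
flow of $g$ moves points very little, whereas in any realization the
corresponding flow moves them by a definite amount. A Hamiltonian
diffeomorphism with very small support can compress one of the short
trajectories so that the differential of $g$ becomes small along it. A lift
would then have to bring two distant points of the realization close together.
If this happens at arbitrarily small scales, the lift cannot be injective.

We also answer a second question from the introduction of \cite{CG}. A Poisson
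homeomorphism between two smooth coisotropic submanifolds may break a
characteristic leaf into several. Cardona and Gironella asked whether a dense
set of leaves is always preserved, and whether this set can be taken open when
the submanifold has compact closure. They proved a local statement on an open
dense subset and gave sufficient conditions for the global one. We show that
the answer to the first part is yes, and the answer to the second is no.

Definitions and the results that we quote are collected in \S2. The
obstruction to lifting is set up in \S3, and \S4 contains the proof of the
main theorem. Characteristic leaves are treated in \S5, which is independent
of \S3 and \S4.

\section{Poisson homeomorphisms and symplectic realizations}

Let $(M,\pi)$ be a smooth Poisson manifold, Hausdorff and second countable.
Hamiltonian vector fields are defined by $X_f(h)=\{f,h\}$. We fix a Riemannian
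metric on $M$, and write $d$ for the distance and $B(x,\rho)$ for the open
ball. A {\em symplectic realization} of $M$ is a surjective Poisson submersion
$\mu\colon W\to M$ with $W$ symplectic. Thus $\mu$ maps integral curves of
$X_{f\circ\mu}$ to integral curves of $X_f$. We work in $W$ only within single
charts, so $W$ need not be Hausdorff.

\begin{defi}
A {\em Poisson homeomorphism} of $M$ is a homeomorphism which is a locally
uniform limit of Poisson diffeomorphisms. A {\em local Poisson homeomorphism}
between two Poisson manifolds is a homeomorphism which, on some neighborhood
of each point, is a uniform limit of open Poisson embeddings. When the
manifolds are symplectic we speak of {\em (local) symplectic homeomorphisms}.
\end{defi}

\begin{defi}
A homeomorphism $\phi$ of $M$ {\em lifts at} $p\in M$ if there are symplectic
realizations $\mu\colon W\to M$ and $\mu'\colon W'\to M$, a point
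$w\in\mu^{-1}(p)$, and a local symplectic homeomorphism $\psi$ from a
neighborhood of $w$ onto an open subset of $W'$, such that
$\mu'\circ\psi=\phi\circ\mu$.
\end{defi}

In \cite{CG}, $\phi$ is called {\em liftable} if it is covered by a symplectic
homeomorphism of some realization. A liftable homeomorphism lifts at every
point, so the failure to lift at one point is the stronger conclusion.

The only result from symplectic topology needed in \S3 and \S4 is Hofer's
bound on the displacement energy of a ball. We use it in the following form.

\begin{thm}[\cite{Ho}]\label{thm:hofer}
Let $F,G$ be compactly supported smooth functions on the standard
$\reals^{2m}$, with Hamiltonian flows $\Phi^t_F,\Phi^t_G$. If $B$ is a ball of
radius $r$ and $\Phi_F^\delta(B)\cap\Phi_G^\delta(B)=\emptyset$ for some
$\delta\in(0,1]$, then $\sup|F-G|\geq r^2$.
\end{thm}

Indeed $(\Phi^t_F)^{-1}\circ\Phi^t_G$ is generated by $(G-F)\circ\Phi^t_F$, so
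it displaces $B$ with energy at most $2\sup|F-G|$. The displacement energy of
$B$ is the area of a disc of radius $r$, which exceeds $2r^2$.

The next two theorems are used in \S5.

\begin{thm}[{\cite[Theorem 1]{HLS}}]\label{thm:hls}
If a local symplectic homeomorphism maps a coisotropic submanifold onto a
smooth submanifold, then the image is coisotropic, and the characteristic
foliation of the first is mapped to that of the second.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{CG}}]\label{thm:cg}
A local Poisson homeomorphism of $M$ maps symplectic leaves to symplectic
leaves by local symplectic homeomorphisms. If it maps a coisotropic
submanifold onto a smooth submanifold, then the image is coisotropic.
\end{thm}

\section{An obstruction to lifting}

In this section we fix a point $p\in M$ and a function $g\in C^\infty_c(M)$
with $dg(p)\neq0$.

\begin{defi}\label{defi:compress}
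Let $j$ be a positive integer. A homeomorphism $\phi$ of $M$ {\em compresses
$g$ to order $j$ at $p$} if there are $x\in B(p,1/j)$, $\rho\in(0,1/j)$ and
$g'\in C^\infty_c(M)$ such that the closed ball $\overline{B}(x,\rho)$ is
compact and:
\begin{enumerate}
\item[{\rm (a)}] $\sup_M|g'\circ\phi-g|<\rho^2/j$;
\item[{\rm (b)}] $\|dg'\|<1/j$ along every integral curve $[0,1]\to M$ of
$X_{g'}$ which starts in $\phi(\overline{B}(x,\rho))$.
\end{enumerate}
\end{defi}

For a given $g'$, the initial points of the integral curves satisfying the
inequality in (b) form an open set. Since $g'$ is also uniformly continuous,
compression to order $j$ is an open condition on $\phi$ in the uniform
topology.

The proof of the following proposition adapts the displacement argument by
which one shows that a continuous Hamiltonian determines its flow
\cite{HZ,OM}.

\begin{pro}\label{pro:obstruction}
If $\phi$ compresses $g$ to all sufficiently large orders at $p$, then $\phi$
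does not lift at $p$.
\end{pro}

\pf
Suppose that $\mu'\circ\psi=\phi\circ\mu$ near $w\in\mu^{-1}(p)$. We may take
the domain $U$ of $\psi$ to be a Darboux ball in $\reals^{2m}$ on which $\mu$
is Lipschitz. We may also assume that $\psi$ is a uniform limit of open
symplectic embeddings $\psi_i$, all with values in one compact subset of a
chart of $W'$. On that compact set there is a constant $L$ such that
\begin{equation}\label{eq:speed}
\|X_{f\circ\mu'}\|\leq L\,\|df\|\circ\mu'
\qquad\mbox{for all } f\in C^\infty(M).
\end{equation}

Put $G=g\circ\mu$. Since $\mu$ is a submersion and $W$ is symplectic,
$X_G(w)\neq0$. Choose $\delta\in(0,1]$ so that the integral curve
$c\colon[0,\delta]\to U$ of $X_G$ from $w$ is defined and $c(\delta)\neq w$.
Let $U_0$ be a ball about $w$ whose closure lies in $U$ and does not contain
$c(\delta)$.

Let $x_j,\rho_j,g_j$ be the data of Definition~\ref{defi:compress} for the
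order $j$. Using a local section of $\mu$, choose $w_j\to w$ with
$\mu(w_j)=x_j$. There is a $\kappa>0$, independent of $j$, such that for large
$j$ the closed ball $B_j$ of radius $\kappa\rho_j$ about $w_j$ lies in $U_0$
and satisfies $\mu(B_j)\subset\overline{B}(x_j,\rho_j)$.

As $i\to\infty$, the maps $\mu'\circ\psi_i$ converge uniformly to
$\phi\circ\mu$. We can therefore choose $i=i(j)\geq j$ with two properties.
First, the smooth function $F_j=g_j\circ\mu'\circ\psi_i$ satisfies
\begin{equation}\label{eq:close}
\sup_U|F_j-G|<\rho_j^2/j.
\end{equation}
Second, $\|dg_j\|<1/j$ along every integral curve $[0,1]\to M$ of $X_{g_j}$
which starts in $\mu'(\psi_i(B_j))$.

We claim that for large $j$ the flow of $F_j$ keeps $B_j$ inside $U_0$ up to
time $\delta$. Otherwise, for infinitely many $j$ there is an integral curve
$b_j\colon[0,t_j]\to\overline{U}_0$ of $X_{F_j}$ with $t_j\leq\delta$,
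$b_j(0)\in B_j$ and $b_j(t_j)\in\partial U_0$. The curve
$\psi_{i(j)}\circ b_j$ is an integral curve of $X_{g_j\circ\mu'}$, and it
projects to an integral curve of $X_{g_j}$ starting in
$\mu'(\psi_{i(j)}(B_j))$. By (\ref{eq:speed}) its length is at most $L/j$.
Passing to a subsequence along which $b_j(t_j)$ converges, we find a point of
$\partial U_0$ with the same image under $\psi$ as $w$. This is impossible,
and the claim follows.

On the other hand, the time $\delta$ map of $X_G$ sends $B_j$, for large $j$,
into any given neighborhood of $c(\delta)$, and hence outside $U_0$. Choose
$\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ near
$\overline{U}_0\cup c([0,\delta])$. For large $j$ the sets
$\Phi^\delta_{\chi F_j}(B_j)$ and $\Phi^\delta_{\chi G}(B_j)$ are disjoint.
Theorem~\ref{thm:hofer} and (\ref{eq:close}) now give
$\kappa^2\rho_j^2\leq\rho_j^2/j$, which is false for large $j$.
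\qed

The simplest application recovers a case of \cite[Theorem 1.5]{CG}.

\begin{ex}\rm\label{ex:zero}
Suppose that $\dim M>0$ and that $\pi$ vanishes on a coordinate ball centered
at $p$. Let $\phi$ be a radial homeomorphism with compact support in the ball,
which is a diffeomorphism away from $p$ and equals $x\mapsto|x|^{-1/2}x$ near
$p$. It is a uniform limit of radial diffeomorphisms supported in the ball,
and so is a Poisson homeomorphism.

Take $g$ supported in the ball and equal to $x_1$ near $p$. Then
$f=g\circ\phi^{-1}$ equals $|x|x_1$ near $p$. Given $j$, choose a small ball
$\overline{B}(x,\rho)$ close to $p$ but not containing it, so that
$\|df\|<1/j$ on its image under $\phi$. Let $g'=(1-\beta)f$, where $\beta$ is
a bump function equal to $1$ near $p$. Then $X_{g'}=0$, and (a) and (b) hold
once the support of $\beta$ is small enough. Hence $\phi$ does not lift at
$p$.
\end{ex}

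\section{Non-liftable homeomorphisms}

Let $\Sigma\subset M$ be the set of points at which $\pi$ is degenerate and
near which $\pi$ is not identically zero. For a compact set $K\subset M$, let
$\calh_K$ be the closure, in the group of homeomorphisms supported in $K$, of
the Hamiltonian diffeomorphisms generated by Hamiltonians supported in the
interior of $K$. It consists of Poisson homeomorphisms, and it is complete for
the metric $\sup d(\phi_1,\phi_2)+\sup d(\phi_1^{-1},\phi_2^{-1})$. Our main
theorem reads as follows.

\begin{thm}\label{thm:main}
Let $K\subset M$ be compact.
\begin{enumerate}
\item[{\rm (i)}] There is a residual subset of $\calh_K$ whose elements lift
at no point of $\Sigma\cap{\rm int}\,K$.
\item[{\rm (ii)}] For each $p\in\Sigma\cap{\rm int}\,K$ there is a
one-parameter group $\phi^t$ in $\calh_K$, smooth on $M\setminus\{p\}$, such
that $\phi^t$ does not lift at $p$ for any $t>0$. It is the uniform limit of
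the flows of a uniformly convergent sequence of smooth autonomous
Hamiltonians.
\end{enumerate}
\end{thm}

The maps in (ii) are thus Hamiltonian homeomorphisms in the sense of Oh and
M\"uller \cite{OM}, as extended to Poisson manifolds in \cite{CG}.

Fix $p\in\Sigma$. We first choose the function to be compressed. For
$g\in C^\infty_c(M)$, let $\gamma_x$ denote the integral curve of $X_g$ with
$\gamma_x(0)=x$.

\begin{lem}\label{lem:g}
There is a $g\in C^\infty_c(M)$ with $dg(p)\neq0$ and with the following
property. Every neighborhood $V$ of $p$ contains a point $x$ for which
$\gamma_x\colon[-2,2]\to M$ is an embedding with image in $V\setminus\{p\}$.
\end{lem}

\pf
Choose coordinates $x_1,\ldots,x_n$ centered at $p$ with $dx_1(p)$ in the
kernel of $\pi$. For some $i$ the germ of $X_{x_i}$ at $p$ is nonzero. So is
the germ of $X_{x_i^2}=2x_iX_{x_i}$, because $\{x_i\neq0\}$ is dense. Hence
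one of the functions $x_1$ and $x_1+x_i^2$ has a Hamiltonian vector field with
nonzero germ at $p$. Let $g$ be this function, cut off away from $p$, and
multiplied by a small positive constant so that the derivative of $X_g$ in
these coordinates has norm at most $1/3$ near $p$.

We have $dg(p)\neq0$ and $X_g(p)=0$. There are points $x$ arbitrarily close to
$p$ with $X_g(x)\neq0$. For such $x$ the curve $\gamma=\gamma_x$ misses $p$,
and on $[-2,2]$ it tends uniformly to $p$ as $x\to p$. When $x$ is close to
$p$ we have $|\gamma''|\leq|\gamma'|/3$, and so
$$
|\gamma'(s)-\gamma'(0)|\leq(e^{2/3}-1)\,|\gamma'(0)|<|\gamma'(0)|
\qquad\mbox{for } |s|\leq2.
$$
Therefore $\langle\gamma(s),\gamma'(0)\rangle$ has positive derivative, and
$\gamma$ is an embedding on $[-2,2]$.
\qed

The last step is a weak form of Yorke's lower bound for periods \cite{Yo}.
From now on $g$ is the function given by Lemma~\ref{lem:g}.

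\begin{lem}\label{lem:compress}
Let $V$ be a neighborhood of $p$ and let $a,\epsilon>0$. There are an arc
$A=\gamma_x([0,1])\subset V\setminus\{p\}$ and a function
$H\in C_c^\infty(V\setminus\{p\})$ with $|H|<\epsilon$, whose Hamiltonian flow
$\theta^t$ satisfies, for all $t\geq0$,
$$
\theta^t(A)\subset A,\qquad
d(g\circ\theta^{-t})=e^{-at}\,dg\quad\mbox{at each point of }\theta^t(A).
$$
\end{lem}

\pf
We may assume that $V$ is open. Take $x$ as in Lemma~\ref{lem:g}. If $D$ is a
small disc through $x$ transverse to $X_g$, the flow of $X_g$ identifies
$(-2,2)\times D$ with an open subset $O$ of $V\setminus\{p\}$. Let
$q\colon O\to(-2,2)$ be the first coordinate and let $u=g-g(x)$. Then
$\{g,q\}=1$, and $u$ vanishes on $A$.

Choose $\chi\in C_c^\infty(O)$ with $0\leq\chi\leq1$, equal to $1$ near $A$,
and supported where $|u|<\epsilon/2a$. Put
$$
H=-a\chi qu.
$$
Then $|H|<\epsilon$, and near $A$ we have
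$$
X_H=-a(qX_g+uX_q),\qquad X_H(u)=au.
$$
On $A$ this gives $X_H=-aqX_g$, so that
$\theta^t(\gamma_x(s))=\gamma_x(e^{-at}s)$ for $s\in[0,1]$ and $t\geq0$. For
fixed $t$, trajectories starting close enough to $A$ stay in the interior of
$\{\chi=1\}$ up to time $t$. Thus $u\circ\theta^t=e^{at}u$ on a neighborhood
of $A$ in $M$. Equivalently, $u\circ\theta^{-t}=e^{-at}u$ on a neighborhood of
$\theta^t(A)$, and the formula follows.
\qed

Notice that this identity holds for the full differential, and not only for
its restriction to a symplectic leaf. Notice also that nothing has been
assumed about the rank of $\pi$ near the arc.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
(i). Fix $p\in\Sigma\cap{\rm int}\,K$, and let $\calo_j$ be the set of
elements of $\calh_K$ which compress $g$ to order $j$ at $p$. We know that
$\calo_j$ is open, and we show that it is dense.

Let $\phi_0\in\calh_K$ be one of the Hamiltonian diffeomorphisms used to
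define $\calh_K$. Apply Lemma~\ref{lem:compress} with $V$ a small ball about
$p$ inside ${\rm int}\,K\cap B(p,1/j)$, and put
$$
\phi=\phi_0\circ\theta^1,\qquad g'=g\circ\phi^{-1}.
$$
If $V$ is small, $\phi$ is as close to $\phi_0$ as we please, whatever the
value of $a$. Since $\phi$ is a Poisson diffeomorphism, the integral curve of
$X_{g'}$ from $\phi(x)$ is $\phi\circ\gamma_x$. Along its restriction to
$[0,1]$ we have
$$
\|dg'\|\leq e^{-a}\sup\|dg\|\,\sup\|d\phi_0^{-1}\|,
$$
which is less than $1/j$ for large $a$. So (b) holds for small $\rho$, and (a)
is trivial because $g'\circ\phi=g$. Hence $\phi\in\calo_j$.

By Proposition~\ref{pro:obstruction}, no element of the residual set
$\bigcap_j\calo_j$ lifts at $p$. Intersect these sets as $p$ runs through a
countable dense subset of $\Sigma\cap{\rm int}\,K$. The set of points at which
a given homeomorphism lifts is open, since realizations are open maps. This
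proves (i).

(ii). We use the familiar device of composing Hamiltonian flows with disjoint
supports shrinking to a point. Write $V_j=B(p,r_j)$, where the radii
$r_j\leq1/j$ are chosen inductively, starting with
$\overline{V}_1\subset{\rm int}\,K$.

Given $V_j$, choose $a_j$ with $e^{-a_j/j}\sup\|dg\|<1/j$. Let $x_j$ and $H_j$
be given by Lemma~\ref{lem:compress} for $V_j$, $a_j$ and $\epsilon=2^{-j}$.
Let $\phi_j^t$ be the flow of $H_1+\cdots+H_j$ and put
$g_j^t=g\circ\phi_j^{-t}$. By the inductive construction
$H_1,\ldots,H_{j-1}$ vanish on $V_j$, so on $V_j$ the flow $\phi^t_j$ is that
of $H_j$. Hence
\begin{equation}\label{eq:small}
\bigl\|dg_j^t\bigl(\phi_j^t(\gamma_y(s))\bigr)\bigr\|<1/j
\qquad\mbox{for } s\in[0,1],\ t\in[1/j,j]
\end{equation}
when $y=x_j$. By compactness, (\ref{eq:small}) holds for all $y$ in a ball
$\overline{B}(x_j,\rho_j)\subset V_j\setminus\{p\}$ with $\rho_j<1/j$. Now
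choose $r_{j+1}\leq r_j/2$ so small that $\overline{V}_{j+1}$ misses both this
ball and the support of $H_j$, and that the oscillation of $g$ on $V_{j+1}$ is
less than $\rho_j^2/j$.

The series $\sum H_j$ converges uniformly. Define $\phi^t$ to be $\phi^t_j$
outside $V_{j+1}$ for each $j$, and put $\phi^t(p)=p$. This is a one-parameter
group of homeomorphisms, smooth away from $p$. It preserves each $V_j$, and
$\phi_j^t\to\phi^t$ uniformly on $\reals\times M$.

Fix $t>0$, and take $j$ so large that $t\in[1/j,j]$. The map
$\phi_j^{-t}\circ\phi^t$ preserves $V_{j+1}$ and is the identity outside it.
Therefore $\sup|g_j^t\circ\phi^t-g|<\rho_j^2/j$. On
$\overline{B}(x_j,\rho_j)$ we have $\phi^t=\phi_j^t$, so (\ref{eq:small}) is
condition (b) for $g'=g_j^t$. Thus $\phi^t$ compresses $g$ to all large orders
at $p$, and Proposition~\ref{pro:obstruction} applies.
\qed

\begin{cor}
Every Poisson homeomorphism of $M$ is liftable if and only if $M$ is
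symplectic.
\end{cor}

\pf
A symplectic manifold is a realization of itself. If $\pi$ is degenerate at
$p$, then either $p\in\Sigma$ or $\pi$ vanishes near $p$. In the first case we
apply Theorem~\ref{thm:main}, and in the second Example~\ref{ex:zero}.
\qed

\section{Characteristic leaves}

Let $C\subset M$ be an embedded coisotropic submanifold. Its
{\em characteristic leaves} are the orbits of the vector fields $X_f|_C$,
where $f$ vanishes on $C$. If $S_x$ denotes the symplectic leaf through $x$,
the tangent space to the characteristic leaf at $x$ is
\begin{equation}\label{eq:char}
\calk_x=\pi^\#(N_x^*C)=(T_xC\cap T_xS_x)^\perp,
\end{equation}
the orthogonal being taken in the symplectic vector space $T_xS_x$.

\begin{thm}\label{thm:leaves}
Let $\phi$ be a local Poisson homeomorphism of $M$ such that $C'=\phi(C)$ is a
smooth submanifold. Let $C_\phi$ be the union of those characteristic leaves
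of $C$ which $\phi$ maps homeomorphically onto characteristic leaves of $C'$.
Then $C_\phi$ is residual in $C$, and in particular dense. It may have empty
interior, even when $M$ and $C$ are compact.
\end{thm}

By Theorem~\ref{thm:cg}, $C'$ is coisotropic. Call $x\in C$ {\em regular} if
$\dim S_y$ and $\dim(T_yC\cap T_yS_y)$ are constant for $y\in C$ near $x$.
The set $C_\reg$ of regular points is open, and it is dense by semicontinuity,
applied first to the former dimension and then to the latter. The local flows
which generate the characteristic leaves preserve both $\pi$ and $C$. So
$C_\reg$ is a union of characteristic leaves, and by (\ref{eq:char}) these
form a regular foliation of each of its components. Regular points are
examples of the clean intersection points of \cite{CG}.

We shall use splitting charts \cite{We83}. Such a chart at a point $x$ of rank
$2r$ has the form $B\times N$, where $B$ is a symplectic ball of dimension
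$2r$ and the Poisson tensor $\pi_N$ of $N$ vanishes at the base point. By a
{\em slice} we mean a set $B\times\{\zeta\}$ with $\pi_N(\zeta)=0$. The slices
are the connected components, in the leaf topology, of the intersections of
the chart with leaves of dimension $2r$.

Suppose that $\pi$ has rank $2r$ at all points of $C$ near $x$, and let $z$ be
the projection to $N$, restricted to $C$. Then $\ker dz_y=T_yC\cap T_yS_y$ for
$y$ near $x$. Such a point is therefore regular exactly when $z$ has constant
rank near it.

\begin{lem}\label{lem:local}
Each $x\in C_\reg$ has an open neighborhood $V$ in $C_\reg$ with the following
properties. The map $z$ is a submersion of $V$ onto a submanifold
$Z\subset N$. The set $\phi(V)$ lies in a splitting chart $B'\times N'$ at
$\phi(x)$, with projection $z'$, and $\pi$ has constant rank along $\phi(V)$.
Finally, $z'\circ\phi=h\circ z$ on $V$, where $h$ is a homeomorphism of $Z$
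onto a subset $Z'$ of $N'$.
\end{lem}

\pf
Choose splitting charts $O$ at $x$ and $O'$ at $\phi(x)$ with
$\phi(O)\subset O'$. Choose also a smaller product neighborhood
$O''\subset O'$ of $\phi(x)$ with $\phi^{-1}(O'')\subset O$. Since $\phi$ maps
leaves homeomorphically to leaves, it preserves their dimensions and maps each
slice of $O$ into a slice of $O'$. Likewise $\phi^{-1}$ maps each slice of
$O''$ into a slice of $O$.

By the constant rank theorem, choose $V$ with $\phi(V)\subset O''$ so that
$\pi$ has constant rank along $V$ and $z$ is a submersion of $V$ onto a
submanifold $Z$. Two points of $V$ then have the same image under $z$ if and
only if they have the same image under $z'\circ\phi$. This defines a
continuous injection $h\colon Z\to N'$. After $V$ is replaced by a relatively
compact open subset, $h$ is a homeomorphism onto its image.
\qed

The set $Z'$ need not be smooth. Nevertheless, Sard's theorem can be applied
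to $z'$.

\begin{lem}\label{lem:sard}
In this situation, the set of $\zeta\in Z$ for which
$\phi(V\cap z^{-1}(\zeta))$ is not contained in $C'_\reg$ is meagre in $Z$.
\end{lem}

\pf
Let $k=\dim Z$. The smooth map $z'\colon\phi(V)\to N'$ is open as a map onto
$Z'$, because $z\colon V\to Z$ is open. Suppose that it has constant rank $l$
near some point. A small neighborhood of that point is mapped onto an
$l$-dimensional submanifold of $N'$ which is open in $Z'$. By invariance of
dimension, $l=k$. Such points are dense and the rank is lower semicontinuous,
so the rank of $z'$ is at most $k$ everywhere. It follows that the regular
points in $\phi(V)$ are precisely those at which $z'$ has rank $k$.

Let $Z'_0$ be the image of these points. It is open and dense in $Z'$, and by
what we have just seen it is a smooth $k$-dimensional submanifold of $N'$. The
restriction $z'\colon(z')^{-1}(Z_0')\to Z'_0$ is smooth. Its critical values
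form a $\sigma$-compact set of measure zero, which is therefore meagre. Every
non-regular point in $\phi(V)$ lies over this set or over the nowhere dense
set $Z'\setminus Z'_0$. Now apply $h^{-1}$.
\qed

\begin{lem}\label{lem:saturation}
Let $\Omega=C_\reg\cap\phi^{-1}(C'_\reg)$. The union of the characteristic
leaves of $C$ which are not contained in $\Omega$ is meagre in $C$. The union
of the characteristic leaves of $C'$ which are not contained in $\phi(\Omega)$
is meagre in $C'$.
\end{lem}

\pf
The set $C\setminus C_\reg$ is nowhere dense and is a union of leaves, so we
need only consider leaves in $C_\reg$. Cover $C_\reg$ by countably many
foliation charts, each contained in a set $V$ as in Lemma~\ref{lem:local}.
Since $\calk\subset\ker dz$, the map $z$ is constant on the plaques of such a
chart and induces a submersion from its space of plaques to $Z$. By
Lemma~\ref{lem:sard}, the plaques which are not contained in $\Omega$ form a
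meagre subset of the space of plaques.

Any other plaque of a leaf not contained in $\Omega$ is obtained from one of
these by holonomy. Countably many holonomy maps suffice, and they are local
diffeomorphisms, so they preserve meagreness. This proves the first assertion.

So far we have used only that $\phi$ is a homeomorphism which takes $C$ to
$C'$ and maps symplectic leaves homeomorphically to symplectic leaves. The
same argument therefore applies to $\phi^{-1}$.
\qed

\noindent{\bf Proof of Theorem \ref{thm:leaves}.}
On $\Omega$ we argue as in \cite{CG}. Let $x\in\Omega$. The maps $z$ and $z'$
have constant rank near $x$ and $\phi(x)$. So, near these points, $C$ and $C'$
meet the slices through them in smooth submanifolds. By (\ref{eq:char}) these
submanifolds are coisotropic in the slices, and their characteristic
foliations are the restrictions of those of $C$ and $C'$. By
Theorem~\ref{thm:cg}, $\phi$ maps one to the other by a local symplectic
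homeomorphism. Theorem~\ref{thm:hls} then shows that $\phi$ maps each leaf of
the characteristic foliation restricted to $\Omega$ homeomorphically onto a
leaf of the characteristic foliation restricted to $\phi(\Omega)$.

By Lemma~\ref{lem:saturation}, there is a residual set of points $x\in C$ for
which the whole leaf through $x$ lies in $\Omega$ and the whole leaf through
$\phi(x)$ lies in $\phi(\Omega)$. All these points belong to $C_\phi$.

For the last assertion, let $M=T^2\times S^1$ and $\pi=\xi\wedge\partial_x$.
Here $\xi$ is a constant vector field of irrational slope on $T^2$, and $x$ is
the coordinate on $S^1=\reals/\mathbb{Z}$. For a function
$s\colon T^2\to\reals$ put
$$
\phi_s(m,x)=(m,x+s(m)).
$$
If $s$ is smooth, $\phi_s$ is a Poisson diffeomorphism. Hence $\phi_s$ is a
Poisson homeomorphism for every continuous $s$. The hypersurface
$C=T^2\times\{0\}$ is coisotropic. Its characteristic leaves are the orbits of
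$\xi$, and each of them is dense.

Choose coordinates $(y,v)$ centered at a point $m_0\in T^2$ with
$\xi=\partial_y$. The equation $s^3+y^2s=v$ has a unique real solution
$s(y,v)$, which is continuous, and smooth away from the origin. Multiply it by
a bump function equal to $1$ near $m_0$ to obtain a function $s$ on $T^2$.
Its graph $C'=\phi_s(C)$ is a smooth surface, since near $(m_0,0)$ it is given
by $v=x^3+y^2x$.

At $(m_0,0)$ the conormal space of $C'$ is spanned by $dv$, which lies in the
kernel of $\pi$. This point is therefore a characteristic leaf by itself. So
the dense leaf of $C$ through $(m_0,0)$ is not mapped onto a leaf of $C'$, and
$C_{\phi_s}$ has empty interior.
\qed

\end{document}
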